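# Beyond the determinant: twisted Burau matrices, Blanchfield pairings and Cheeger–Gromov invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway showed that a twisted Burau determinant computes the twisted torsion of a closed braid. We show that the same matrix computes the twisted Blanchfield pairing, for every link and every representation over an Ore domain with involution. We also prove a Burau formula for the Cheeger–Gromov ρ-invariant. As applications, $|\rho|\le 11c$ for zero surgery on a knot with $c$ crossings, and $|\rho|\le n$ for a 3-manifold triangulated by $n$ tetrahedra. The best previous constants we know exceed $3\cdot10^7$ and $10^5$.

## 1. Introduction

### 1.1. Known results

Let $\beta\in B_n$ with $n\ge2$, let $X$ be the exterior of its closure, and let $\pi=\pi_1X$. The group of the $n$-holed disc $D_n$ is free on the loops $g_i=x_1\cdots x_i$, where the $x_i$ are the standard meridians. The braid fixes $g_n$, so its Burau matrix over $\mathbb Z\pi$ has the form

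$$B=\left(\frac{\partial(g_i\beta)}{\partial g_j}\right)=\begin{pmatrix}\overline B&V\\0&1\end{pmatrix}.$$

Let $\alpha$ be a representation of $\pi$ over a commutative domain, tensored with the abelian representation given by a colouring. Conway's theorem [Con] states that, up to the usual indeterminacy of torsion,

$$\tau^\alpha(X)\,\det(\alpha(g_n)-I)\doteq\det(\alpha(\overline B)-I).\tag{1}$$

The strongest related results we know are the following.

**Determinants.** Ben Aribi and Conway [BC] and Ben Aribi [BA] proved $L^2$-versions of (1). Conway and Estier [CE] removed the indeterminacy in the untwisted case.

**Pairings.** Yanagida [Y1] computed the Blanchfield pairing from the Burau matrix for knots with untwisted one-variable coefficients, confirming a suggestion of Goldschmidt. For twisted pairings of knots there are algorithms [MP, BCP], and partial closed formulas for torus knots [Y2].

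**Signatures.** Gambaudo and Ghys [GG] and Cimasoni and Conway [CC] expressed the additivity defect of abelian signatures through Burau and Gassner matrices. Cochran, Harvey and Horn [CHH] studied analogous defects for the Cheeger–Gromov invariant $\rho(M,\varphi)$. Cochran and Teichner [CT] asked for a combinatorial interpretation of $\rho$ itself.

**Bounds.** Cha [Cha, Theorems 1.5 and 1.9] proved that, for all $\varphi$,

$$|\rho(M,\varphi)|\le363090\,n,\qquad|\rho(M_K,\varphi)|\le69713280\,c(K).$$

Here $n$ is the number of tetrahedra in a triangulation, $M_K$ is zero surgery on $K$, and $c(K)$ is the crossing number. He posed the problem of improving these coefficients. Lim [L1] lowered the first to $189540$, which roughly halves the second. Linear bounds in all dimensions, with constants growing factorially in the dimension, are given in [L2].

### 1.2. The Blanchfield pairing

Vectors are rows, and $*$ denotes conjugate transpose. In formulas for pairings and signatures, $\pm$ is a universal sign that depends only on orientation conventions.

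Let $\Lambda$ be a ring with involution and let $\alpha\colon\pi\to GL_k(\Lambda)$ be a representation. Put $\alpha^\dagger(g)=\alpha(g^{-1})^*$, so that $\alpha^\dagger=\alpha$ when $\alpha$ is unitary. Transverse chains with coefficients in $\alpha$ and $\alpha^\dagger$ have the intersection number

$$\langle u\otimes a,u'\otimes b\rangle=\sum_g(a\cdot gb)\,u\,\alpha(g)\,u'^*\in\Lambda.$$

If $\Lambda$ is an Ore domain with skew field of fractions $Q$, the twisted Blanchfield pairing of the torsion submodules is

$$\mathrm{Bl}\colon TH_1(X;\alpha)\times TH_1(X;\alpha^\dagger)\to Q/\Lambda,\qquad\mathrm{Bl}([x],[y])=d^{-1}\langle a,y\rangle,$$

where $\partial a=dx$ and $0\ne d\in\Lambda$.

Define two $(n-1)\times n$ matrices over $\mathbb Z\pi$:

$$A=(\,\overline B-I\mid V\,),\qquad\Omega_{ij}=\begin{cases}g_ig_j^{-1}-1&i<j,\\0&i\ge j.\end{cases}$$

**Theorem A.** *The following hold for every braid $\beta$ and every representation $\alpha$.*

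*(a) The chain complex of the universal cover of $X$ is simple homotopy equivalent to*

$$\mathbb Z\pi^{\,n-1}\xrightarrow{\ A\ }\mathbb Z\pi^{\,n}\xrightarrow{\ \partial\ }\mathbb Z\pi,\qquad\partial=(g_1-1,\dots,g_n-1)^{\mathsf T}.$$

*Thus $H_1(X;\alpha)=\ker\alpha(\partial)/\operatorname{im}\alpha(A)$. Formula (1) holds, with Dieudonné determinants, over every skew field over which $\alpha(g_n)-I$ is invertible.*

*(b) Let $\Lambda$ be an Ore domain, and let $x,y\in\Lambda^{kn}$ represent torsion classes for $\alpha$ and $\alpha^\dagger$. If $dx=w\,\alpha(A)$ with $d\neq0$, then*

$$\mathrm{Bl}([x],[y])=\pm\,d^{-1}w\,\alpha(\Omega)\,y^*.$$

*In particular, if $\alpha(\overline B)-I$ is invertible over $Q$, and $\hat x$ consists of the first $k(n-1)$ coordinates of $x$, then*

$$\mathrm{Bl}([x],[y])=\pm\,\hat x\,\big(\alpha(\overline B)-I\big)^{-1}\alpha(\Omega)\,y^*.$$

Part (a) contains Conway's theorem. It is elementary and close to arguments in [BC]. Part (b) is new. It extends the Burau description in [Y1] to links, to twisted and noncommutative coefficients, and to modules that are not torsion, where (1) says only $0=0$.

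### 1.3. The ρ-invariant

Let $M$ be obtained by integral surgery on an oriented link $L$ with group $\pi$. Let $D$ be a connected diagram of $L$ with $c\ge1$ crossings. Let $\varphi_i\colon\pi_1M\to G_i$, for $i=0,1$, be homomorphisms to countable groups. **Assume that the meridian of the $j$-th component has the same order $q_j\le\infty$ under both.** We construct a matrix in four steps.

**The diagram.** Around each crossing draw a small oriented circle that passes under the overstrand and over the understrand. The new diagram $D^\sharp$ has $5c$ crossings and $10c$ edges. It represents the split union of $L$ and an unlink, whose group is $\pi*F(y_1,\dots,y_c)$.

**The region labels.** Add one more free generator $z$. Label the regions $R$ of $D^\sharp$ by elements $g_R$ as in the Dehn presentation. The outer region gets $z$, and $g_{\rm right}=g_{\rm left}\,x_e$ across an edge $e$. Here $x_e$ is the Wirtinger meridian that descends on the left of $e$ and ascends on the right.

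**The group.** Extend $\varphi_i$ by the identity on the new generators, with target $G_i^+=G_i*F(y_1,\dots,y_c,z)$. Take one letter $s_v$ for each crossing $v$ of $D^\sharp$, and put

$$\Gamma=\big\langle\,G_0^+*G_1^+,\ s_v\ \big|\ s_v^{-1}\varphi_0(g_R)s_v=\varphi_1(g_R)\text{ for the regions }R\text{ at }v\,\big\rangle.$$

By Lemma 3 this is an iterated HNN extension. Let $\mathcal U$ be the algebra of operators affiliated to the von Neumann algebra of $\Gamma$. Each $\varphi_i(g_R)-1$ is invertible in $\mathcal U$.

**The matrices.** At a crossing $v$ let $l,r$ label the left and right regions. Let $m$ label the region between the incoming edges, and $m'$ the region between the outgoing edges.

- If the overstrand enters from the right, then $m=rm'^{-1}l$. Put $(b_l,b_r)=(rm'^{-1},1)$.
- Otherwise $m=lm'^{-1}r$. Put $(b_l,b_r)=(1,lm'^{-1})$.

These are the outer entries in the nontrivial row of Conway's Burau matrix of $\sigma_i^{\pm1}$. Evaluating through $\varphi_0$, set

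$$T_v=\begin{pmatrix}1-c_l&c_r\\c_l&1-c_r\end{pmatrix},\qquad c_l=(m-1)^{-1}b_l(l-1),\quad c_r=(m-1)^{-1}b_r(r-1).$$

The rows are indexed by the left and right incoming edges, and the columns by the left and right outgoing edges. As §4.2 shows, $T_v$ is the twisted Burau map of the crossing, restricted to cycles and written in orthogonal bases.

The blocks $T_v$ form an invertible $10c\times10c$ matrix $T$. For an edge $e$ running from the crossing $e^-$ to the crossing $e^+$, define the diagonal entries

$$J_e=(\varphi_0(g_{\rm right})-1)^{-1}-(\varphi_0(g_{\rm left})-1)^{-1},\qquad\Delta_e=s_{e^-}s_{e^+}^{-1}.$$

**Theorem B.** *(a) If every $q_j$ is infinite, then*

$$H=(I-T)\,(I-\Delta)^{-1}\,(T^{-1}-\Delta)\,J$$

*is Hermitian, and*

$$\rho(M,\varphi_0)-\rho(M,\varphi_1)=\pm\operatorname{sign}^{(2)}_\Gamma H.$$

*(b) For arbitrary $q_j$, we have $|\rho(M,\varphi_0)-\rho(M,\varphi_1)|\le10c+\sum_j1/q_j$.*

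For $M=M_K$ one can take $\varphi_1$ to be the abelianization, whose ρ-invariant is the integral of the Levine–Tristram signature. Then (a) computes $\rho(M_K,\varphi)$ from a diagram whenever $\varphi$ sends the meridian to an element of infinite order. This gives a combinatorial interpretation, as asked for in [CT], in that case. For meridians of finite order we prove only the estimate (b).

**Theorem C.** *The following hold for every homomorphism $\varphi$.*

*(a) For every knot $K$, we have $|\rho(M_K,\varphi)|\le11\,c(K)$.*

*(b) If a closed oriented 3-manifold $M$ has a simplicial triangulation with $n$ tetrahedra, then $|\rho(M,\varphi)|\le n$.*

We do not claim that these constants are optimal. The first cannot be lowered below $1/2$ (see §5), and the second cannot be lowered below $1/288$ [Cha, Theorem 1.6].

**Sources of ideas.** The matrix $\Omega$ is a version of Turaev's homotopy intersection form [Tu], and the proof of Theorem A(b) is related to the computation for fibred manifolds in [FP]. Placing Burau blocks on a diagram follows [LTW]. Enlarging the group to compute $\rho$ goes back to [CW]. Our 4-manifold is of the type occurring in Wall's non-additivity theorem [Wall], and our chambers are the blocks of Costantino and Thurston [CoT].

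## 2. Proof of Theorem A

Fix a base point on the outer boundary of $D_n$, and write $\tilde g_i$ for the based lift of $g_i$. Extend $\Omega$ by a zero $n$-th row.

**Lemma 1.** *Let $w=\sum w_i\otimes\tilde g_i$ be a chain in $D_n$ with coefficients in $\alpha$. Let $y=\sum y_j\otimes\tilde g_j$ be a cycle with coefficients in $\alpha^\dagger$, pushed into the interior. Then $\langle w,y\rangle=w\,\alpha(\Omega)\,y^*$.*

*Proof.* Draw $D_n$ so that $g_i$ follows an inward radial arc $a_i$, runs around a counterclockwise circle $\gamma_i$, and returns. The circles are concentric with increasing radii, and the arcs lie on one ray. Then

$$\tilde g_i=\tilde\gamma_i+(1-g_i)\tilde a_i.$$

For $y$ use slightly smaller circles $\gamma'_j$, and arcs $a'_j$ that start just inside the boundary on a ray rotated slightly counterclockwise.

There are two kinds of intersection. If $i<j$, then $a_i$ meets $\gamma_j'$ near the end of $\gamma'_j$, and $\langle\tilde a_i,\tilde\gamma'_j\rangle=-g_j^{-1}$. If $i\ge j$, then $\gamma_i$ meets $a'_j$ near the start of $\gamma_i$, and $\langle\tilde\gamma_i,\tilde a'_j\rangle=1$.

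Thus $\langle\tilde g_i,\tilde g'_j\rangle$ equals $(g_i-1)g_j^{-1}$ for $i<j$, and $1-g_j^{-1}$ for $i\ge j$. In both cases

$$\langle\tilde g_i,\tilde g'_j\rangle=\Omega_{ij}+(1-g_j^{-1}).$$

The last term contributes nothing, because the adjoint of the cycle condition for $y$ is $\sum_j\alpha(1-g_j^{-1})y_j^*=0$. ∎

*Proof of Theorem A.* Let $h$ be a homeomorphism of $D_n$ that fixes the outer boundary and induces $g\mapsto g\beta$. The exterior $X$ is the mapping torus of $h$, with the circle through each outer boundary point collapsed to a point.

(a) The disc $D_n$ deformation retracts to a wedge of loops $g_1,\dots,g_n$, in which $g_n$ is the outer boundary. By homotopy invariance of adjunction spaces, $X$ is homotopy equivalent to this wedge with one 2-cell $g_i\times[0,1]$ for each $i<n$, attached along $(g_i\beta)g_i^{-1}$. Fox calculus gives the stated complex. The equivalence is simple because link groups have trivial Whitehead group [Wd, St].

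Suppose $\alpha(g_n)-I$ is invertible over a skew field. The subcomplex carried by the circle $g_n$ is then acyclic. The quotient complex has the single differential $\alpha(\overline B)-I$. Multiplicativity of torsion gives (1), with both sides zero if this differential is singular.

(b) The 2-chain $a=\sum_{i<n}w_i\otimes(\tilde g_i\times[0,1])$ has boundary $w\,\alpha(A)=dx$, after a correction supported in the page $D_n\times\{0\}$. Represent $[y]$ in the interior of the page $D_n\times\{1/2\}$. The chain $a$ meets that page in $w$. Lemma 1 now gives $\langle a,y\rangle=\pm w\,\alpha(\Omega)y^*$. ∎

**Example.** Take $\beta=\sigma_1^3$ and $\alpha(x_i)=t$. Then $\overline B=-t^3$ and $\Omega=(0,t^{-1}-1)$, and the cycles are generated by $x=(t+1,-1)$. The formula gives

$$\mathrm{Bl}([x],[x])=\pm\frac{t^{-1}-1}{t^2-t+1}\equiv\mp\frac1{t-1+t^{-1}}\pmod{\mathbb Z[t^{\pm1}]},$$

which is the pairing of the trefoil.

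## 3. A comparison principle for ρ-invariants

All manifolds are compact and oriented. We use the following standard facts; see [COT1, §5], [Cha, §2], [LS] and [Lü, Chapters 6 and 8].

**(F1)** The number $\rho(M,\varphi)$ depends only on $M$ and $\ker\varphi$. It changes sign with the orientation and vanishes for trivial $\varphi$.

**(F2)** For a 4-manifold $W$ and a homomorphism $\Phi\colon\pi_1W\to\Gamma$,

$$\rho(\partial W,\Phi)=\operatorname{sign}^{(2)}_\Gamma W-\operatorname{sign}W.$$

The left side is summed over components. The $L^2$-signature is that of the intersection form on $H_2(W;\mathcal U)$, where $\mathcal U$ is the algebra of affiliated operators of $\Gamma$.

**(F3)** The $\mathcal U$-homology of a finite complex is finitely generated projective, and its dimensions are the $L^2$-Betti numbers. The $L^2$-signature of a Hermitian form is at most its dimension in absolute value. It is unchanged by pulling the form back along a surjection, and by enlarging $\Gamma$.

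**(F4)** If $g\in\Gamma$ has infinite order, then $g-1$ is invertible in $\mathcal U$. Hence a circle or torus with infinite image in $\Gamma$ is $\mathcal U$-acyclic. A circle with image of order $q$ has $\dim H_1=1/q$.

By (F2), attaching 1-handles to $M\times[0,1]$ over $\Gamma$ does not change $\rho$, since all second homology of the cobordism comes from $M$.

**Definition.** A *wall* in a closed connected 3-manifold $M$ consists of a possibly empty link $C$, a tubular neighbourhood $C\times D^2$, and a two-sided surface $\Sigma$ properly embedded in the exterior of $C$. On each boundary torus $S^1\times\partial D^2$, the boundary of $\Sigma$ must be $S^1$ times a finite set with at least two points. We call the complementary annuli *sectors*. Put

$$N=(C\times D^2)\cup(\Sigma\times[-1,1]).$$

The components $P_v$ of $P=\overline{M\setminus N}$ are the *chambers*. We require:

> $(*)$ The two sides of each component of $\Sigma$ lie in different chambers. The sectors around each component of $C$ lie in pairwise different chambers.

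Suppose that $\varphi_i\colon\pi_1M\to G_i$, for $i=0,1$, have the same kernel on every $\pi_1P_v$. Choose a path from the base point to each chamber, and form the iterated HNN extension

$$\Gamma=\langle\,G_0*G_1,\ s_v\mid s_v^{-1}\varphi_0(g)s_v=\varphi_1(g),\ g\in\pi_1P_v\,\rangle.$$

Both $G_i$ embed in $\Gamma$. Write $M_i$ for $M$ with the coefficient system $\mathcal U$ given by $\varphi_i$. The letter $s_v$ identifies the two systems over $P_v$. With these coefficients, put

$$\mathcal K=\ker\big(H_1(P)\to H_1(M_0)\oplus H_1(M_1)\big).$$

Represent $u,u'\in\mathcal K$ by disjoint cycles in the interior of $P$. Choose 2-chains $a_i$ in $M_i$ with $\partial a_i=u$, and set

$$\lambda(u,u')=\langle a_0,u'\rangle_{M_0}-\langle a_1,u'\rangle_{M_1}.$$

**Proposition 2.** *The form $\lambda$ is well defined and Hermitian, and*

$$\rho(M,\varphi_0)-\rho(M,\varphi_1)=\pm\operatorname{sign}^{(2)}\lambda.$$

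*In particular, $|\rho(M,\varphi_0)-\rho(M,\varphi_1)|\le\sum_v\dim H_1(P_v;\mathcal U)$.*

*Proof.* **Step 1: a 4-manifold.** After rounding corners, let

$$W=\big(M\times([0,1]\cup[2,3])\big)\cup\big(P\times[1,2]\big)\subset M\times[0,3].$$

This is a graph of spaces over the graph $\Theta$ with two vertices and one edge for each chamber. Van Kampen's theorem gives $\Phi\colon\pi_1W\to\Gamma$, restricting to $\varphi_0$ and $\varphi_1$ at the two ends up to conjugacy, with $s_v$ recording passage through $P_v\times[1,2]$.

The boundary of $W$ consists of the two ends and the double $Y=\partial(N\times[1,2])$ of $N$. The ordinary intersection form of $W$ vanishes, because $W\subset M\times[0,3]$. With suitable orientations, (F2) gives

$$\rho(M,\varphi_0)-\rho(M,\varphi_1)+\rho(Y,\Phi)=\operatorname{sign}^{(2)}W.\tag{2}$$

**Step 2: its intersection form.** Excision gives $H_2(W,M_0\sqcup M_1)\cong H_1(P)$, and hence an exact sequence

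$$H_2(M_0)\oplus H_2(M_1)\to H_2(W)\to\mathcal K\to0.$$

Classes from the boundary lie in the radical, so the intersection form descends to $\mathcal K$.

A lift of $u$ is the cylinder $u\times[2/3,7/3]$, capped at its ends by $a_0$ and $a_1$ with opposite signs. Lift $u'$ in the same way, using $[1/3,8/3]$. These two cycles meet only where the caps of the first cross the cylinder of the second. Their intersection number is therefore $\pm\lambda(u,u')$.

So $\lambda$ is well defined and Hermitian, and $\operatorname{sign}^{(2)}W=\pm\operatorname{sign}^{(2)}\lambda$. It remains to prove that $\rho(Y,\Phi)=0$.

**Step 3: the pieces of $Y$.** The tori $\partial\Sigma\times S^1$ cut $Y$ into products $Z\times Z'$ of two types:

- $Z$ is a component of $\Sigma$, and $Z'$ is the circle $\partial([-1,1]\times[1,2])$.
- $Z$ is a component of $C$, and $Z'$ consists of the two discs $D^2\times\{1,2\}$ joined by one band for each sector.

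The reflection $\iota(x,s)=(x,3-s)$ reverses the orientation of each component of $Y$. It preserves each piece and acts only on the factor $Z'$.

In both cases $Z'$ is homotopy equivalent to a graph with two vertices and one edge for each side or sector. By $(*)$, this graph embeds in $\Theta$. Let $p$ be the map from $\Gamma$ to the free group on the $s_v$ that kills $G_0$ and $G_1$. Then $p\Phi$ is injective on $\pi_1Z'$ and trivial on $\pi_1Z$. Therefore

$$\ker\big(\Phi|\pi_1(Z\times Z')\big)=\ker(\Phi|\pi_1Z)\times\{1\}.$$

So $\iota$ preserves the kernel on each piece. Also, every cutting torus has infinite image in $\Gamma$.

**Step 4: walls of tori.** We claim that $\rho(M,\varphi_0)=\rho(M,\varphi_1)$ whenever $C$ is empty and $\Sigma$ consists of tori with infinite image.

In that case each component of $Y$ is a single piece, so $\rho(Y,\Phi)=0$ by Step 3 and (F1). Moreover,

$$W=(P\times[0,3])\cup\big(N\times([0,1]\cup[2,3])\big).$$

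The second part, and its intersection with the first, are unions of thickened tori with infinite image. By (F4) and Mayer–Vietoris, $H_2(W)$ comes from $P\times\{0\}\subset\partial W$. Thus $\operatorname{sign}^{(2)}W=0$, and (2) proves the claim.

**Step 5: the general case.** Let $Y'$ be a component of $Y$. Its cutting tori form a wall, since each lies between pieces of different types. By Step 3 they have infinite image, and $\Phi$ and $\Phi\iota_*$ have the same kernel on each piece. Applying Step 4 to $Y'$ gives

$$\rho(Y',\Phi)=\rho(Y',\Phi\iota_*)=-\rho(Y',\Phi).$$

Hence $\rho(Y,\Phi)=0$. The inequality follows from (F3). ∎

## 4. Proof of Theorem B

### 4.1. The wall of a diagram

Place the link $L^\sharp$ of $D^\sharp$ near the middle sphere of $S^2\times[-1,1]$, and glue the two ends to obtain $S^2\times S^1$. The image $S_0$ of the ends is simply connected, and we base all loops through it. The upward circle over a point of the region $R$ represents $g_R$.

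Perform the given surgery on $L$ and zero surgery on the new circles. The result is

$$M^+=M\,\#\,(c+1)(S^1\times S^2).$$

By the remark on 1-handles, $\rho(M^+,\varphi_i)=\rho(M,\varphi_i)$.

The four regions at any crossing of $D^\sharp$ are distinct. Indeed, an old crossing meets four new triangles. A new crossing meets two triangles and two regions of $D$ with different checkerboard colours. In particular, no edge is a loop.

The dual graph of $D^\sharp$ divides $S^2$ into squares, one around each crossing. Take its product with $S^1$, remove the part inside a tubular neighbourhood $\nu L^\sharp$, and add $\partial\nu L^\sharp$. This defines a wall in $M^+$:

- The link $C$ consists of one vertical circle for each region and one meridian for each edge.
- The surface $\Sigma$ consists of a pair of pants $\Sigma_e$ over each dual edge, together with the annuli into which the meridians cut $\partial\nu L^\sharp$.
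- The chambers are the surgery solid tori and one piece $P_v$ over each square.

The sectors at a vertical circle belong to the corners of its region, which are distinct crossings. The sectors at the meridian of $e$ belong to $P_{e^-}$, $P_{e^+}$ and a solid torus. Each component of $\Sigma$ separates two of these last three chambers, for some $e$. Thus $(*)$ holds.

The chamber $P_v$ is the exterior of a one-crossing braid in a thickened annulus. Hence $P_v\cong F_v\times[0,1]$, where $F_v$ is an annulus with two holes and the interval follows the strands. Its fundamental group is free on $l$ and the incoming meridians $a=l^{-1}m$ and $b=m^{-1}r$.

**Lemma 3.** *The extended maps $\varphi_0$ and $\varphi_1$ have the same kernel on every chamber.*

*Proof.* The core of a surgery solid torus is homotopic to a meridian, because the surgery is integral. For these chambers the claim follows from the hypothesis on orders.

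For $P_v$, note that $\varphi_i(l)$ lies in $z\cdot(G_i*F(y_1,\dots,y_c))$, so it can replace $z$ as a free generator. The kernel on $\pi_1P_v$ is therefore normally generated by the kernel on $F(a,b)$.

Now $F(a,b)$ is the group of a small ball around the crossing with the two strands removed. It has a basis consisting of two meridians joined by the short vertical segment between the strands.

The $j$-th new circle bounds a horizontal disc that misses $L$, and passing through this disc contributes $y_j^{\pm1}$ to a loop. At an old crossing the vertical segment pierces this disc once. So the basis is simultaneously conjugate to a pair

$$(x,\ y_j^{\pm1}x'y_j^{\mp1}),$$

where $x,x'\in\pi$ are meridians of $L$. At a new crossing it is conjugate to a pair $(x,y_j^{\pm1})$.

By the normal form in a free product, the images of either pair generate the free product of their two cyclic groups. The kernel therefore depends only on the orders of the meridians. ∎

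Each $P_v$ is a handlebody of genus three whose image contains an element of infinite order. Thus $H_0(P_v;\mathcal U)=0$, and the Euler characteristic gives $\dim H_1(P_v;\mathcal U)=2$. The old solid tori contribute $1/q_j$, and the new ones contribute $0$. There are $5c$ crossings, so Proposition 2 proves **Theorem B(b)**.

### 4.2. Burau matrices and linking numbers

Assume from now on that all $q_j$ are infinite. The solid torus chambers are then acyclic. Their stable letters only enlarge the group $\Gamma$ of §1.3, which does not affect signatures. We first work with the coefficients given by $\varphi_0$.

For each region put $\kappa_R=(g_R-1)^{-1}\tilde g_R$. The boundary of this chain is the base point. Hence $H_1(\Sigma_e)$ is free on

$$\varepsilon_e=\kappa_{\rm right}-\kappa_{\rm left}.$$

Apply Lemma 1 to the two-holed disc $\Sigma_e$, with $g_1=g_{\rm left}$ and $g_2=g_{\rm right}$. It gives

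$$\begin{aligned}\langle\varepsilon_e,\varepsilon_e\rangle&=-(g_1-1)^{-1}(g_1g_2^{-1}-1)(g_2^{-1}-1)^{-1}\\&=(g_2-1)^{-1}-(g_1-1)^{-1}=J_e.\end{aligned}$$

The chamber $P_v$ is homotopy equivalent to a wedge of the loops $l,m,r$. Its cycles are the combinations of $\kappa_l,\kappa_m,\kappa_r$ whose coefficients sum to zero. So the two incoming $\varepsilon_e$ form a basis of $H_1(P_v)=H_1(F_v)$. They are orthogonal in $F_v$, since they have disjoint supports. Likewise the two outgoing $\varepsilon_e$ form a basis.

Fox differentiation of the relation for $m$ gives

$$\kappa_m=c_l\kappa_l+(1-c_l-c_r)\kappa_{m'}+c_r\kappa_r,$$

where the middle coefficient is found by taking boundaries. Consequently

$$\begin{aligned}\kappa_m-\kappa_l&=(1-c_l)(\kappa_{m'}-\kappa_l)+c_r(\kappa_r-\kappa_{m'}),\\\kappa_r-\kappa_m&=c_l(\kappa_{m'}-\kappa_l)+(1-c_r)(\kappa_r-\kappa_{m'}).\end{aligned}$$

Thus $T_v$ expresses the incoming basis in the outgoing basis. In particular, $T$ is invertible.

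Identify $H_1(P)$ with $\mathcal U^{10c}$ using the incoming bases.

**Lemma 4.** *A class $u\in H_1(P)$ dies in $M_0^+$ if and only if $u=w(I-T)$ for some $w$. Represent such a class at level $1/3$ of the products $F_v\times[0,1]$, and represent any $u'\in H_1(P)$ at level $2/3$. Then $u$ bounds a chain $a$ with*

$$\langle a,u'\rangle=\pm\,wJu'^*.$$

*Proof.* Let $E$ be the union of the $P_v$ and the thickened pants $\Sigma_e$. The rest of $M^+$ consists of solid tori whose cores have infinite order. By (F4), $H_1(E)=H_1(M_0^+)$. The Mayer–Vietoris sequence

$$\bigoplus_eH_1(\Sigma_e)\xrightarrow{\ I-T^{-1}\ }\bigoplus_vH_1(P_v)\to H_1(E)$$

proves the first assertion, since $I-T^{-1}$ and $I-T$ have the same image.

For the second, sweep $w$ from level $1/3$ to level $1$. Within level $1$ it is homologous to $wT$, supported in the outgoing pants. Sweep this cycle through the wall to level $1/3$ of the next chambers. Suitably oriented, the resulting chain has boundary $w-wT$. It meets level $2/3$ exactly in $w$, and the intersection form on these level surfaces is $J$. The sign is the same in all chambers, because all level surfaces are co-oriented by the link. ∎

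### 4.3. The formula

Let $T_1$ and $J_1$ be the matrices defined using $\varphi_1$. Lemma 4 holds for them in $M_1^+$. Put $S=\operatorname{diag}(s_{e^+})$.

Across $P_v\times[1,2]$, the chain $\tilde g_R$ for $\varphi_0$ corresponds to $s_v\tilde g_R$ for $\varphi_1$. Since

$$(\varphi_0(g_R)-1)^{-1}s_v=s_v(\varphi_1(g_R)-1)^{-1},$$

the chain $\kappa_R$ corresponds to $s_v\kappa_R$. So a class with coordinates $u$ for $\varphi_0$ has coordinates $uS$ for $\varphi_1$. The relations of $\Gamma$ also give

$$ST_1S^{-1}=T\Delta,\qquad SJ_1S^{-1}=J.$$

By Lemma 4, $u\in\mathcal K$ if and only if $u=w_0(I-T)$ and $uS=w_1(I-T_1)$ for some $w_0,w_1$. With $w=w_1S^{-1}$, these conditions become

$$u=w_0(I-T)=w(I-T\Delta).\tag{3}$$

Since $S^*=S^{-1}$, the same lemma gives

$$\pm\lambda(u,u')=w_0Ju'^*-w_1J_1(u'S)^*=(w_0-w)Ju'^*.\tag{4}$$

Put $\xi=w_0-w$. The second equality in (3) is equivalent to

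$$\xi(I-T)=wT(I-\Delta).$$

Each $\Delta_e$ has infinite order because $e^-\ne e^+$, so $I-\Delta$ is invertible. The solutions of (3) are therefore parametrized by $\xi\in\mathcal U^{10c}$, and

$$\xi\longmapsto u=\xi(I-T)(I-\Delta)^{-1}(T^{-1}-\Delta)$$

is a surjection onto $\mathcal K$.

We have $J^*=-J$, and $\lambda$ is Hermitian. So (4) yields

$$\pm\lambda(u,u')=(\xi'Ju^*)^*=-uJ\xi'^*=-\xi H\xi'^*.$$

Up to a universal sign, $H$ is thus the matrix of the pullback of $\lambda$. It is Hermitian, and Proposition 2 with (F3) proves **Theorem B(a)**. ∎

## 5. Proof of Theorem C

By (F1) we may replace the target $G$ of $\varphi$ by its image, which is countable.

**(a)** For the unknot, $M_K$ bounds $S^1\times D^3$ and $\rho=0$. Otherwise put $c=c(K)$, and let $q\le\infty$ be the order of the image of a meridian. Let $\varphi_1$ be the map onto the cyclic group of order $q$ that sends the meridian to a generator.

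The invariant $\rho(M_K,\varphi_1)$ is the average of the Levine–Tristram signature over the $q$-th roots of unity, or over the circle if $q=\infty$ [COT2, CO]. Its absolute value is at most twice the genus of $K$. By Seifert's algorithm, this is at most $c-1$. Theorem B(b) now gives

$$|\rho(M_K,\varphi)|\le10c+\frac1q+(c-1)\le11c.\qquad∎$$

For the torus knot $T(2,c)$ and $q=2$, the same average has absolute value $(c-1)/2$. So no coefficient below $1/2$ is possible.

**(b)** We may assume that $M$ is connected. Remove a small open ball around each vertex, and let $M'$ be the double of the result. It is the outgoing boundary of a cobordism obtained from $(M\sqcup-M)\times[0,1]$ by attaching one 1-handle for each vertex.

Let $F$ be the free group on the vertices. Map this cobordism to $K(G,1)\vee K(F,1)$ as follows:

- On $M$, use a map inducing $\varphi$ that sends every vertex to the base point.
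- On $-M$, use the constant map.
- Send each handle around the circle corresponding to its vertex.

The resulting homomorphism $\psi\colon\pi_1M'\to G*F$ satisfies $\rho(M',\psi)=\rho(M,\varphi)$.

The doubled edges are circles and the doubled faces are pairs of pants. They form a wall, and $(*)$ holds because the triangulation is simplicial. The $n$ chambers are the doubled truncated tetrahedra. Each consists of two balls joined by four handles, so it is a handlebody of genus three.

The four handles of a chamber map to different generators of $F$. Hence $\psi$ is injective on each chamber, and each chamber has $\dim H_1=2$.

The reflection $\theta$ of the double reverses orientation and preserves every chamber. So $\psi\theta_*$ is also injective on each chamber. Proposition 2 gives

$$2|\rho(M,\varphi)|=|\rho(M',\psi)-\rho(M',\psi\theta_*)|\le2n.\qquad∎$$

This proof uses only that each tetrahedron has four distinct vertices. It therefore applies to the first barycentric subdivision of any pseudo-simplicial triangulation. Every such triangulation of $M$ consequently has at least $|\rho(M,\varphi)|/24$ tetrahedra. The corresponding denominator in [Cha] is $209139840$.
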